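# Entanglement and Stability of a Two-Mode Bose-Einstein Condensate at Arbitrary Collision Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-mode Bose-Einstein condensate with mode-exchange collisions is diagonalized by a rotation when its couplings obey certain constraints. Its robustness to violations of these constraints has been studied in first-order perturbation theory. We remove both the constraints and the expansion. For every two-mode Hamiltonian with one- and two-body terms we determine the ground-state entanglement between the modes, up to an additive constant independent of the couplings and of the particle number $N$. Degenerate and critical cases are included. This yields the sharp stability threshold of the solvable model. Its strongly entangled ground states tolerate errors of order $1/N$ in the one-body couplings and $1/N^2$ in the collision rates, in units of the collision energy. We find the optimal bounds on the entanglement lost beyond this threshold, and extend the threshold to $n$-body collisions.

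## 1 Introduction

When the atoms of a Bose-Einstein condensate (BEC) share two wells or two hyperfine levels, they behave as one large spin. The distribution of atoms between the modes can be measured, and its entropy is the entanglement between the modes. It is therefore natural to ask how these quantities depend on the couplings.

Fuentes-Schuller and Barberis-Blostein [1, 2] found a family of Hamiltonians with mode-exchange collisions, the $n$-models, whose eigenstates are rotated Fock states. The family was later applied to double wells and three-body collisions [3, 4]. Its couplings obey constraints that an experiment can meet only approximately. Mann, Young and Fuentes-Schuller [5] computed the first-order effect of violating the constraints on the particle distribution and the entanglement, and concluded that the model is robust. Their expansion has no error bound, so it does not say how large a violation is tolerable at a given $N$.

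Outside the solvable family, the mode entanglement of the canonical Josephson Hamiltonian has been studied numerically and with variational states [6, 7, 8]. There are also Bethe ansatz solutions of extended two-site models [9], a study of the robustness of fragmentation [10], and exact locations of the level crossings of quadratic spin Hamiltonians [11]. The results on collective spin models in [12, 13] concern entanglement between groups of particles, which is a different quantity. To our knowledge no earlier result controls the mode entanglement uniformly over all couplings.

Our main result, Theorem 5.1, does so. It states that
$$S=\ln\sigma+O(1),$$
where $\sigma$ is an explicit function of the couplings and of the classical energy minimum, and the error is bounded by an absolute constant. When two wells in phase space compete, $\ln\sigma$ is averaged over them.

Theorem 6.1 applies this to the problem of [5], for a solvable ground state with entanglement $\ln N+O(1)$. A single number $D$ measures the violation of the constraints. For $D\le N^2$, the entanglement lost lies between $\frac16\ln(1+D)$ and $\frac12\ln(1+D)$, up to constants, and both coefficients are attained. In particular, no fixed violation is harmless at large $N$.

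Several tools are borrowed. The normal form of Section 2 is the optimality condition for a quadratic function on a sphere [14]. Reading an energy scale from iterated commutators follows the approach to the uncertainty principle in [15, 16]. Lemma 3.2 is an argument of Nelson's type [17], and Lemmas 4.2 and 4.3 use the positive commutator idea of Putnam and Kato [18]. In special cases our widths reduce to the familiar Josephson [19] and critical [20] scales.

We first describe the model and localize its ground state in phase space. We then treat the particle distribution and the entanglement, and finally perturbations of the $2$-model and the $n$-models. Two technical proofs are placed in appendices.

## 2 A Two-Mode Condensate with Arbitrary Couplings

Let $j=N/2$, $J_x+iJ_y=\hat a^\dagger\hat b$ and $J_z=\frac12(\hat a^\dagger\hat a-\hat b^\dagger\hat b)$. Up to a constant, every number-conserving Hamiltonian with one- and two-body terms is
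$$H=\mathbf J\cdot Q\mathbf J+\mathbf h\cdot\mathbf J, \tag{1}$$
with $Q$ real symmetric and $\mathbf h\in\mathbb R^3$. The Hamiltonian of [5] has detuning $\omega$, tunneling $\lambda$, elastic collision rate $\mathcal U$ and mode-exchange rates $\Lambda,\mu$. After its phase is absorbed into $\hat b$, it corresponds to
$$Q=\begin{pmatrix}2\Lambda&0&2\mu\\0&-2\Lambda&0\\2\mu&0&-\mathcal U\end{pmatrix},\qquad \mathbf h=2(\lambda,0,\omega). \tag{2}$$
The solvable $2$-model is $A_1(2\mathbf e\cdot\mathbf J)+A_2(2\mathbf e\cdot\mathbf J)^2$ with $\mathbf e=(\sin\theta,0,\cos\theta)$.

For a set $B$ of eigenvalues of $J_z$, let $|B|$ be its cardinality and $\Pi_B$ its spectral projection. Write $P_\chi(B)=\|\Pi_B\chi\|^2$. The particle distribution of a normalized state $\psi$ is $P=P_\psi$, and its entanglement is $S=-\sum_kP(k)\ln P(k)$. The unit vector along the $z$ axis is $\mathbf z$.

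We assume that $H$ is not a constant and that $N\ge28$. For smaller $N$ one has $S\le\ln28$. Except in Sections 6 and 7 and Corollary 5.2, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

### 2.1 Normal Form

Let $\mathbf s$ minimize $f(\mathbf x)=\mathbf x\cdot Q\mathbf x+\mathbf h\cdot\mathbf x$ on the sphere $|\mathbf x|=j$.

**Lemma 2.1.** *There is $\kappa\in\mathbb R$ such that $G=Q+\kappa\ge0$ and $\mathbf h=-2G\mathbf s$. Hence $H=(\mathbf J-\mathbf s)\cdot G(\mathbf J-\mathbf s)$ up to a constant.*

*Proof.* A Lagrange multiplier gives $\mathbf h=-2G\mathbf s$. On the sphere,
$$(\mathbf x-\mathbf s)\cdot G(\mathbf x-\mathbf s)=f(\mathbf x)-f(\mathbf s)\ge0.$$
Every line through $\mathbf s$ that is not tangent meets the sphere again, so $G\ge0$ by continuity. The last claim follows from $\mathbf J^2=j(j+1)$. ∎

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be a right-handed orthonormal eigenbasis of $G$, with eigenvalues $q_1\ge q_2\ge q_3\ge0$. Numerical subscripts denote components in this basis, and $(a,b,c)$ always denotes a permutation of $(1,2,3)$. Dropping the constant,
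$$H=\sum_aq_a(J_a-s_a)^2 .$$

### 2.2 Quantum Widths

Define the energy
$$\varepsilon=\max\Big\{q_1,\ \sqrt{q_2q_3}\,|s_1|,\ \sqrt{q_1q_3}\,|s_2|,\ \sqrt{q_1q_2}\,|s_3|,\ (q_1q_2^2s_1^2)^{1/3},\ (q_1^2q_2s_2^2)^{1/3}\Big\}. \tag{3}$$
Put $W_a=\sqrt{\varepsilon/q_a}\in[1,\infty]$ and $\rho=\max\{\sqrt{|s_1|},|s_2|,|s_3|\}$, and set
$$w_1=W_1,\qquad w_2=\min\{W_2,\rho\},\qquad w_3=\min\{W_3,w_1w_2\},\qquad \ell_a=\frac{J_a-s_a}{w_a}. \tag{4}$$

**Lemma 2.2.** *We have $1\le w_1\le w_2\le w_3\le w_1w_2$. For every permutation $|s_c|\le w_aw_b$, and equality holds for at least one. Moreover*
$$H/\varepsilon\ \le\ \sum_a\ell_a^2\ \lesssim\ 1+H/\varepsilon. \tag{5}$$

*Proof.* By (3), $W_1\ge1$ and
$$W_2W_3\ge|s_1|,\quad W_1W_3\ge|s_2|,\quad W_1W_2\ge|s_3|,\quad W_1W_2^2\ge|s_1|,\quad W_1^2W_2\ge|s_2|.$$
If $\varepsilon=q_1$, these give $W_2\ge\rho$, so $(w_1,w_2,w_3)=(1,\rho,\rho)$. If $\varepsilon>q_1$, one of the five is an equality, which forces $W_2\le\rho$. Then $w_2=W_2$ and $w_3=\min\{W_3,W_1W_2\}$. In both cases the claims about the widths follow. They imply, for every permutation,
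$$w_c\le w_aw_b,\qquad |s_a|\le w_bw_c\le w_aw_b^2,\qquad j\le3w_1w_2w_3. \tag{6}$$

The first inequality in (5) holds because $w_a\le W_a$. For the second we need only consider indices with $w_a<W_a$. With $\Delta_a=J_a-s_a$, the Casimir identity reads
$$J_3^2-s_3^2=j-2s_1\Delta_1-2s_2\Delta_2-\Delta_1^2-\Delta_2^2. \tag{7}$$
By (6), $J_3^2+s_3^2\lesssim(w_1w_2)^2(1+\ell_1^2+\ell_2^2)$. This settles the case $\varepsilon>q_1$. If $\varepsilon=q_1$, we use instead
$$J_2^2+J_3^2=s_2^2+s_3^2+j-2s_1\Delta_1-\Delta_1^2\lesssim\rho^2(1+\ell_1^2).\qquad∎$$

A permutation with $|s_c|=w_aw_b$ is called *saturated*. We speak of the *two-well case* if $|s_3|=w_1w_2$, and of the *one-well case* otherwise. Let $\mathbf s'=(s_1,s_2,-s_3)$. For $\mathbf x\in\{\mathbf s,\mathbf s'\}$ and $\mathbf u\in\mathbb R^3$ define
$$\sigma_{\mathbf u}(\mathbf x)=|\mathbf u|+\sum_a\left(\frac{|(\mathbf u\times\mathbf x)_a|}{w_a}+\frac{|\mathbf u\times\mathbf e_a|\,|\mathbf x\times\mathbf e_a|}{w_a^2}\right),\qquad \sigma(\mathbf x)=\sigma_{\mathbf z}(\mathbf x). \tag{8}$$

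This quantity has a simple interpretation. Confining $J_a$ to a width $w_a$ spreads the angle about $\mathbf e_a$ by $1/w_a$. The two terms in the sum measure the resulting spread of $J_z$ at first and second order in that angle.

## 3 Localization of the Ground State

From now on $\psi$ is any normalized ground state, with energy $E\ge0$. We do not assume that it is unique.

**Lemma 3.1.** $E\lesssim\varepsilon$.

The trial state that proves this is constructed in Appendix A.

**Lemma 3.2.** *Every monomial $T$ of degree at most four in $\ell_1,\ell_2,\ell_3$ satisfies $\|T\psi\|\lesssim1$.*

*Proof.* We have $[\ell_a,\ell_b]=\pm i(s_c+w_c\ell_c)/(w_aw_b)$, and both coefficients have modulus at most one. If $T$ has degree $r$, then $[H/\varepsilon,T]$ is therefore a combination of monomials of degree at most $r+1$, with bounded coefficients. Let $M_r$ be the largest $\|T\psi\|$ over degrees at most $r$. By (5) and Lemma 3.1,
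$$\|\ell_aT\psi\|^2\lesssim(1+E/\varepsilon)\|T\psi\|^2+|\langle T\psi,[H/\varepsilon,T]\psi\rangle|\lesssim M_r^2+M_rM_{r+1}.$$
Hence $M_{r+1}\lesssim M_r$ for $r\le3$, and $M_0=1$. ∎

For $\mathbf x\in\{\mathbf s,\mathbf s'\}$ we now write $\Delta_a=J_a-x_a$. A vector $\chi$ with $\|\chi\|\le1$ is *localized at* $\mathbf x$ if $\|\Delta_a^2\chi\|\lesssim w_a^2$ for all $a$ and, for some saturated permutation,
$$\|\Delta_c^2\chi\|\lesssim\bar w^2,\qquad \bar w=w_a+w_b+\frac{|x_a|}{w_b}+\frac{|x_b|}{w_a}. \tag{9}$$
By the Cauchy-Schwarz inequality such a vector also has $\|\Delta_a\chi\|\lesssim w_a$ for all $a$.

**Proposition 3.3.** *In the one-well case $\psi$ is localized at $\mathbf s$.*

*In the two-well case, let $g:\mathbb R\to[0,1]$ be a fixed smooth function that equals a constant outside a compact set. If $g$ vanishes near $-1$, then $g(J_3/s_3)\psi$ is localized at $\mathbf s$. If $g$ vanishes near $1$, it is localized at $\mathbf s'$.*

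*Proof.* In the one-well case a saturated permutation has $c\ne3$. Then $w_c\le w_3\le\bar w$, and Lemma 3.2 suffices.

In the two-well case take $c=3$. For $\{a,b\}=\{1,2\}$ and $\vartheta=t/s_3$,
$$e^{-i\vartheta J_3}\ell_ae^{i\vartheta J_3}=\ell_a\cos\vartheta\pm\frac{w_b}{w_a}\ell_b\sin\vartheta+\frac{s_a(\cos\vartheta-1)\pm s_b\sin\vartheta}{w_a}.$$
By (6) and $|s_3|=w_aw_b$, all coefficients are $O(1+t^2)$. Write $g$ as a constant plus the Fourier integral of a Schwartz function. Lemma 3.2 then gives $\|\ell_a^2\,g(J_3/s_3)\psi\|\lesssim1$ for $a=1,2$.

By (7), $(J_3^2-s_3^2)/(|s_3|\bar w)$ is a quadratic polynomial in $\ell_1,\ell_2$ with bounded coefficients. Here we use $j\le|s_1|+|s_2|+|s_3|\le|s_3|\bar w$. Lemma 3.2 gives
$$\|(J_3^2-s_3^2)^2\psi\|\lesssim s_3^2\bar w^2.$$
On the support of $g(J_3/s_3)$ we have $|J_3+x_3|\gtrsim|s_3|$, and so $|J_3-x_3|\lesssim|J_3^2-s_3^2|/|s_3|$. This proves (9). Finally $\bar w\le4w_3$ by (6), which gives the remaining condition. ∎

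## 4 The Particle Distribution

We show that the particle distribution of a localized vector lies in an interval of length of order $\sigma(\mathbf x)$, and that it cannot concentrate on any much smaller set.

### 4.1 Concentration

**Proposition 4.1.** *If $\chi$ is localized at $\mathbf x$, then $\|\mathbf u\cdot(\mathbf J-\mathbf x)\chi\|\lesssim\sigma_{\mathbf u}(\mathbf x)$ for every $\mathbf u$. In particular, for $L\ge1$,*
$$P_\chi\big(|J_z-\mathbf z\cdot\mathbf x|>L\sigma(\mathbf x)\big)\lesssim L^{-2}. \tag{10}$$

*Proof.* Take the saturated permutation in (9), and write $\mathbf u=(u_c/x_c)\mathbf x+\mathbf u'$. Then $u'_c=0$ and
$$|u'_a|w_a=\frac{|(\mathbf u\times\mathbf x)_b|}{w_b}\le\sigma_{\mathbf u},$$
and likewise with $a$ and $b$ exchanged. The Casimir identity gives
$$\mathbf u\cdot\boldsymbol\Delta=u'_a\Delta_a+u'_b\Delta_b+\frac{u_c}{2x_c}\big(j-\Delta_1^2-\Delta_2^2-\Delta_3^2\big).$$
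On $\chi$ the first two terms have norm $O(\sigma_{\mathbf u})$. Also $|u_c|j/|x_c|=|\mathbf u-\mathbf u'|\lesssim\sigma_{\mathbf u}$. It remains to bound $|u_c|\bar w^2/|x_c|$. By saturation and (6),
$$\frac{|u_c|w_a^2}{|x_c|}=\frac{|u_cx_c|}{w_b^2}\le\sigma_{\mathbf u},$$
$$\frac{|u_c|x_a^2}{|x_c|w_b^2}=\frac{|u_a-u_a'|\,|x_a|}{w_b^2}\le\frac{|u_ax_a|}{w_b^2}+|u'_a|w_a\le2\sigma_{\mathbf u}.$$
The same bounds hold with $a$ and $b$ exchanged. Chebyshev's inequality gives (10). ∎

### 4.2 Spreading

A variance gives no lower bound on an entropy, so this direction needs a different argument.

**Lemma 4.2.** *Let $\mathbf e$ be a unit vector, $A=\mathbf e\cdot\mathbf J$ and $V=i[A,J_z]=(\mathbf z\times\mathbf e)\cdot\mathbf J$. For every eigenvalue $k$ of $J_z$, every real $t$ and all vectors $\chi,\chi'$,*
$$|\langle\chi,\{\Pi_k,V\}\chi'\rangle|\le\|(A-t)\chi\|\,\|\chi'\|+\|\chi\|\,\|(A-t)\chi'\|. \tag{11}$$
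*If $\|\chi\|\le1$ and $\|(A-t)\chi\|\le w$, then for every real $v\ne0$,*
$$P_\chi(B)\le\frac{2|B|w}{|v|}+\frac{\|(V-v)\chi\|^2}{v^2}. \tag{12}$$

*Proof.* Since $A$ is tridiagonal in the $J_z$ basis, comparing matrix elements gives
$$\{\Pi_k,V\}=i[A-t,\operatorname{sgn}(J_z-k)],$$
where $\operatorname{sgn}0=0$. This proves (11). Taking $\chi'=\chi$ and $\xi=(V-v)\chi$, we obtain
$$|v||\chi(k)|^2\le w+|\chi(k)||\xi(k)|\le w+\frac{|v|}2|\chi(k)|^2+\frac{|\xi(k)|^2}{2|v|}.$$
Summing over $k\in B$ gives (12). ∎

The bound (12) gives nothing at a turning point, where $V$ has no definite sign. The next lemma, proved in Appendix B, covers that situation.

**Lemma 4.3.** *Let $\|\chi\|\le1$ and $\|(\mathbf e\cdot\mathbf J-t)\chi\|\le w$, where $|\mathbf e|=1$, $|t|\le j$ and $w\ge1$. With $r=(j^2-t^2+jw)^{1/2}$,*
$$P_\chi(B)\lesssim\left(\frac{|B|\,w^2}{r\,|\mathbf z\times\mathbf e|}\right)^{1/4}.$$

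**Proposition 4.4.** *If $\chi$ is localized at $\mathbf x$, then for every $B$,*
$$P_\chi(B)\lesssim\big(|B|/\sigma(\mathbf x)\big)^{1/8}. \tag{13}$$

*Proof.* Put $r_a=(j^2-x_a^2+jw_a)^{1/2}$ and
$$v_a=\frac{|(\mathbf z\times\mathbf x)_a|}{w_a},\qquad v=\max_av_a,\qquad \beta=1+\max_a\frac{|\mathbf z\times\mathbf e_a|\,r_a}{w_a^2}.$$
Then $\sigma(\mathbf x)\lesssim v+\beta$. Lemma 4.3 gives
$$P_\chi(B)\lesssim(|B|/\beta)^{1/4}. \tag{14}$$
Eq. (12) and Proposition 4.1 give, whenever $v_a\neq0$,
$$P_\chi(B)\lesssim\frac{|B|}{v_a}+\frac{F_a^2}{v_a^2},\qquad F_a=\frac{\sigma_{\mathbf z\times\mathbf e_a}(\mathbf x)}{w_a}. \tag{15}$$

We first estimate $F_a$. For $\mathbf u=\mathbf z\times\mathbf e_a$ we have $\mathbf u\times\mathbf x=(\mathbf z\cdot\mathbf x)\mathbf e_a-x_a\mathbf z$ and $|\mathbf u\times\mathbf e_b|=|z_b|$. Also $|\mathbf x\times\mathbf e_b|\le|x_a|+w_aw_b$. Substituting in (8),
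$$F_a\lesssim\beta+\sum_{b\ne a}\frac{|z_bx_a|}{w_aw_b}.$$
Now $|z_bx_a|\le|z_bx_a-z_ax_b|+|z_ax_a\,z_bx_b|^{1/2}$, while $|z_bx_b|\le\beta w_a^2$ and $|z_ax_a|\le\beta w_b^2$. Therefore
$$\frac{|z_bx_a|}{w_aw_b}\le\beta+\frac{w_c}{w_aw_b}\,v_c .$$
The factor $w_c/(w_aw_b)$ is at most $1$ for $c=3$, and at most $1/w_1$ otherwise. Thus
$$F_3\lesssim\beta+v/w_1,\qquad F_1,F_2\lesssim\beta+v/w_1+v_3. \tag{16}$$

Next, $v_1\le w_1\beta$. For $\{a,c\}=\{2,3\}$, eq. (6) gives $|x_1|/w_a\le\sqrt{|x_1|w_1}\le r_1$, so
$$v_a\le\frac{|z_cx_1|+|x_c|}{w_a}\le|\mathbf z\times\mathbf e_1|\,r_1+w_1. \tag{17}$$
It follows that $v\le2w_1^2\beta$.

If $v\le\beta$, then (14) proves the claim. Otherwise $\sigma(\mathbf x)\lesssim v$, and we may assume that $y=|B|/v<1$. If $\beta\ge y^{1/2}v$, then (14) gives $P_\chi(B)\lesssim y^{1/8}$.

In the remaining case $1/w_1\lesssim y^{1/4}$, so $\beta+v/w_1\lesssim y^{1/4}v$. If $v_3\ge y^{1/8}v$, then (15) and (16) with $a=3$ give $P_\chi(B)\lesssim y^{7/8}+y^{1/4}$. If not, $v=v_a$ for some $a\in\{1,2\}$, and they give $P_\chi(B)\lesssim y+y^{1/4}$. ∎

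## 5 Entanglement at Arbitrary Couplings

**Theorem 5.1.** *There is an absolute constant $C$ such that the following holds for every nonconstant Hamiltonian (1), every $N\ge28$ and every ground state $\psi$. In the one-well case,*
$$|S-\ln\sigma(\mathbf s)|\le C.$$
*In the two-well case,*
$$|S-(1-p)\ln\sigma(\mathbf s)-p\ln\sigma(\mathbf s')|\le C,$$
*where $p$ is the probability in $\psi$ that $s_3J_3<0$. This probability satisfies $p\le Cw_3^2/s_3^2$.*

The weight $p$ drops out whenever $\sigma(\mathbf s)\asymp\sigma(\mathbf s')$. This happens, for example, when $\mathbf z$ is parallel or perpendicular to $\mathbf e_3$.

*Proof.* Let $B_t=\{k:P(k)\ge e^{-t}\}$. Then $|B_t|\le e^t$ and
$$S=\int_0^\infty\big(1-P(B_t)\big)\,dt. \tag{18}$$
We use two observations, valid for any $\sigma\ge1$.

(a) Suppose that $P(B)\lesssim(|B|/\sigma)^{1/8}$ for all $B$. Then $P(B_t)\lesssim(e^t/\sigma)^{1/8}$, so the range $t<\ln\sigma$ contributes $\ln\sigma+O(1)$ to (18).

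(b) Suppose that for every $L\ge1$ some set of $O(L\sigma)$ points carries all but $O(L^{-2})$ of the probability. Taking $L=(e^t/\sigma)^{1/3}$ gives $1-P(B_t)\lesssim(\sigma e^{-t})^{2/3}$, so the range $t>\ln\sigma$ contributes $O(1)$.

In the one-well case both hypotheses hold with $\sigma=\sigma(\mathbf s)$, by Propositions 3.3, 4.1 and 4.4. This proves the first claim.

In the two-well case, fix a smooth $g$ with $0\le g\le1$ that equals $1$ on $[-\frac54,-\frac34]$ and vanishes outside $(-\frac32,-\frac12)$. Then $\chi'=g(J_3/s_3)\psi$ is localized at $\mathbf s'$, and $\chi=\psi-\chi'$ is localized at $\mathbf s$. Write $\sigma=\sigma(\mathbf s)$ and $\sigma'=\sigma(\mathbf s')$. We treat $\sigma\le\sigma'$, the other case being symmetric. By the triangle inequality, (a) applies with $\sigma$ and (b) with $\sigma'$.

For $\ln\sigma<t<\ln\sigma'$, put $L=(e^t/\sigma)^{1/3}$ and $I=\{k:|k-\mathbf z\cdot\mathbf s|\le L\sigma\}$. Then $|I|\lesssim L\sigma\le e^t$, and
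$$\begin{aligned}\|\Pi_{B_t}\psi-\chi\|&\le\|\Pi_{B_t}\chi'\|+\|\Pi_I\chi'\|+\|\Pi_{I^c}\chi\|+\|\Pi_{I\setminus B_t}\psi\|\\&\lesssim(e^t/\sigma')^{1/16}+(\sigma e^{-t})^{1/3}.\end{aligned}$$
The right side has a bounded integral over this range. Hence
$$S=\ln\sigma+(1-\|\chi\|^2)\ln(\sigma'/\sigma)+O(1). \tag{19}$$

To replace $1-\|\chi\|^2$ by $p$, fix a smooth $g_0$ with $0\le g_0\le1$ that vanishes near $\pm1$ and equals $1$ at distance at least $\frac14$ from both points. Put $\chi_0=g_0(J_3/s_3)\psi$. Since $|g-1_{(-\infty,0)}|\le g_0$, we have $|1-\|\chi\|^2-p|\le2\|\chi_0\|$.

The vector $\chi_0$ is localized at both $\mathbf s$ and $\mathbf s'$. Apply (10) at $\mathbf s$ and (13) at $\mathbf s'$, with $L=(\sigma'/\sigma)^{1/2}$. This gives $\|\chi_0\|^2\lesssim(\sigma/\sigma')^{1/16}$, so the replacement changes (19) by $O(1)$. The bound on $p$ follows from Lemma 3.2 and Chebyshev's inequality. ∎

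The theorem classifies the possible growth laws in the mean-field limit.

**Corollary 5.2.** *Let $Q$ and $\mathbf h/N$ be fixed, so that $G$ and $\mathbf s/j$ may be chosen independent of $N$. Up to a term bounded in $N$, the entanglement is as follows.*

| Case | Orders of $w_1,w_2,w_3$ | $S$ | Exceptional orientation |
|---|---|---|---|
| rank $G=1$, $\mathbf s\nparallel\mathbf e_1$ | $1,\ N,\ N$ | $\ln N$ | $0$ if $\mathbf z\parallel\mathbf e_1$ |
| rank $G=1$, $\mathbf s\parallel\mathbf e_1$ | $1,\ N^{1/2},\ N^{1/2}$ | $\frac12\ln N$ | $0$ if $\mathbf z\parallel\mathbf e_1$ |
| rank $G=2$, $s_3=0$ | $N^{1/3},\ N^{1/3},\ N^{2/3}$ | $\frac23\ln N$ | $\frac13\ln N$ if $z_3=0$ |
| rank $G=2$, $s_3\ne0$ | $N^{1/2},\ N^{1/2},\ N$ | $\frac12\ln N$ | a well parallel to $\mathbf z$ contributes $0$ to the average |
| rank $G=3$ | $N^{1/2},\ N^{1/2},\ N^{1/2}$ | $\frac12\ln N$ | $0$ if $\mathbf z\parallel\mathbf s$ |

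*Proof.* The widths follow from (3) and (4), and we insert them in (8). In the third row with $z_3=0$, the terms of order $N^{1/3}$ cannot all vanish, because $|z_1s_1|+|z_2s_2|+|z_1s_2-z_2s_1|\ge j$. In the fourth row, $(\mathbf z\times\mathbf x)_1=(\mathbf z\times\mathbf x)_2=0$ forces $\mathbf z\parallel\mathbf x$, since $x_3\neq0$. In the last row $p=O(1/N)$ if the two-well case occurs. ∎

The maximal order $\ln N$ occurs only in rank one, where the Hamiltonian is solvable by a rotation. This has a quantitative form at each $N$.

**Corollary 5.3.** *If a ground state has $S\ge\ln N-K$ with $K\ge0$, then*
$$\|H-q_1(J_1-s_1)^2\|\lesssim e^{8K}q_1.$$

*Proof.* Let $R=(s_2^2+s_3^2)^{1/2}$. From (3) and (8), for $\mathbf x=\mathbf s,\mathbf s'$,
$$w_1^2\le j,\qquad q_2R^2\le2q_1w_1^6,\qquad \sigma(\mathbf x)\lesssim j/w_1. \tag{20}$$
For $a=2,3$ we have $j/w_a^2\le w_1+R$ by (6). Together with (17) this gives $\sigma(\mathbf x)\lesssim R+j^{3/4}$.

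By Theorem 5.1, $\sigma(\mathbf x)\gtrsim Ne^{-K}$ at one of the two points. Hence $w_1\lesssim e^K$, and either $R\gtrsim Ne^{-K}$ or $N\lesssim e^{4K}$. In both cases $q_2N^2\lesssim e^{8K}q_1$. The norm to be bounded is at most $2q_2N^2$. ∎

## 6 Parameter Perturbations of Any Strength in the 2-Model

### 6.1 The Stability Threshold

Let $Q_1>Q_2\ge Q_3$ be the eigenvalues of $Q$. Write $\mathbf h=h_1\mathbf e_1+\mathbf h_\perp$, and define
$$q=Q_1-Q_2,\qquad k_0=-\frac{h_1}{2q},\qquad D=\frac{N^2(Q_2-Q_3)+N|\mathbf h_\perp|}{q}. \tag{21}$$
Put $D_*=1+\min\{D,N^2\}$. We compare $H$ with the solvable Hamiltonian $H_*=q(J_1-k_0)^2$. The two agree up to a constant exactly when $D=0$. For the $2$-model with $A_2>0$ we have $q=4A_2$ and $k_0=-A_1/(4A_2)$.

Fix $\eta>0$ and assume
$$|k_0|\le(1-\eta)j,\qquad |\mathbf z\times\mathbf e_1|\ge\eta. \tag{22}$$
Thus both rotated modes are macroscopically occupied, and they differ from the physical modes. Constants in this section depend only on $\eta$.

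**Theorem 6.1.** *Under (22), every ground state of $H$ satisfies*
$$\tfrac16\ln D_*-C\ \le\ \ln N-S\ \le\ \tfrac12\ln D_*+C. \tag{23}$$
*Let $P_*$ be the particle distribution of a ground state of $H_*$. The total variation distance between $P$ and $P_*$ satisfies*
$$1-CD_*^{-1/27}\ \le\ d_{\rm TV}(P,P_*)\ \le\ D/\gamma, \tag{24}$$
*where the upper bound applies when $H_*$ has a unique ground state, with spectral gap $\gamma q$.*

*Proof.* We have $h_a=-2q_as_a$ and $q_1=q+q_2$. Hence $|s_1|\le|k_0|$ and $R\asymp j$. Also
$$q_3R\le\tfrac12|\mathbf h_\perp|\le q_2R,\qquad q_2-q_3=Q_2-Q_3.$$
It follows that $q_2N^2/q\asymp D$, and so $q_2j^2/q_1\asymp\min\{D,N^2\}$. Eqs. (3) and (20) now give
$$D_*^{1/6}\lesssim w_1\lesssim D_*^{1/4}.$$
By (8), (20) and (22), $j/w_1^2\lesssim\sigma(\mathbf x)\lesssim j/w_1$ at both $\mathbf s$ and $\mathbf s'$. Theorem 5.1 gives (23).

By Proposition 3.3 and (10), all but $O(L^{-2})$ of $P$ lies on a set of $O(Lj/w_1)$ points. Lemma 4.3 with $w=1$ shows that $P_*$ gives this set probability $O((L/w_1)^{1/4})$. The choice $L=w_1^{1/9}$ proves the lower bound in (24).

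For the upper bound we may assume $D\le\gamma$. Up to a constant, $H-H_*$ equals $(Q_3-Q_2)J_3^2+\mathbf h_\perp\cdot\mathbf J$, whose norm is at most $qD/2$. Let $\Pi^\perp$ project onto the excited states of $H_*$. Applying it to the eigenvalue equation for $\psi$ gives
$$(\gamma q-qD/2)\,\|\Pi^\perp\psi\|\le qD/2.$$
Thus $\|\Pi^\perp\psi\|\le D/\gamma$. This norm is the trace distance between the two ground states, which bounds $d_{\rm TV}$. ∎

So the entanglement stays within a constant of its solvable value if and only if $D$ stays bounded. This conclusion holds whether or not the unperturbed ground state is degenerate.

To express $D$ through the five perturbations of [5], we expand the eigenvalues and eigenvectors of the $3\times3$ matrix in (2). To first order,
$$Q_2-Q_3\simeq\big|2\delta_\Lambda(1+\cos^2\theta)-\delta_{\mathcal U}\sin^2\theta-2\delta_\mu\sin2\theta\big|,$$
$$|\mathbf h_\perp|\simeq\big|2\delta_\lambda\cos\theta-2\delta_\omega\sin\theta+k_0\big[(2\delta_\Lambda+\delta_{\mathcal U})\sin2\theta+4\delta_\mu\cos2\theta\big]\big|.$$
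For generic $\theta$ the tolerances are therefore $A_2/N$ for $\omega$ and $\lambda$, and $A_2/N^2$ for $\mathcal U$, $\Lambda$ and $\mu$. A greater sensitivity to collision rates was observed in [5]. Under (22) it amounts to a factor of $N$.

### 6.2 Exact Loss Laws

**Proposition 6.2.** *Assume (22).*

*(i) If only $\omega$ and $\lambda$ are perturbed in the 2-model with $A_2>0$, then*
$$S=\ln\Big(ND_*^{-1/2}+D_*^{1/4}\,|\mathbf z\times\mathbf s|/j\Big)+O(1).$$

*(ii) If $\mathbf h_\perp=0$ and $\mathbf e_3$ lies along the $y$ axis, then $S=\ln N-\frac14\ln D_*+O(1)$.*

*(iii) If $H=q_1J_y^2+q_2(J_x-j)^2$ with $q_1>q_2>0$, then $S=\ln N-\frac16\ln D_*+O(1)$.*

*In particular, both coefficients in (23) are optimal.*

*Proof.* By (23) we may assume $D>0$.

(i) Here $q_2=q_3$. Take $\mathbf e_3$ along the $y$ axis, so that $s_3=z_3=0$ and there is one well. Eqs. (3) and (4) give $w_1\asymp D_*^{1/4}$ and $w_2=w_3\asymp j/w_1$. Since $\mathbf z\times\mathbf s$ is parallel to $\mathbf e_3$, we obtain $\sigma(\mathbf s)\asymp j/w_1^2+|\mathbf z\times\mathbf s|/w_3$.

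(ii) The conditions $q_2s_2=q_3s_3=0$, with $q_2>0$ and $R>0$, give $s_2=0$ and $|s_3|=R$. Thus $w_1\asymp D_*^{1/4}$. At both $\mathbf s$ and $\mathbf s'$ we have $|(\mathbf z\times\mathbf x)_1|\asymp j$, so $\sigma(\mathbf x)\asymp j/w_1$ by (20).

(iii) Here $\mathbf s=j\mathbf e_2$, $\mathbf z=\pm\mathbf e_3$ and $q_3=0$. Thus $w_1\asymp D_*^{1/6}$, and again $\sigma(\mathbf s)\asymp j/w_1$. ∎

For example, a detuning error alone gives $D=N|\delta_\omega\sin\theta|/(2A_2)$. Any fixed $\delta_\omega\ne0$, however small, reduces the entanglement from $\ln N$ to $\frac12\ln N$ at large $N$. When $\delta_\omega\asymp A_2N^{1/3}$ the entanglement is only $\frac13\ln N$, below that of a generic coherent state.

## 7 Perturbations of the $n$-Model

An $n$-model has the form $F(J_1)$, where $F$ is a polynomial of degree $n$ and $J_1=\mathbf e_1\cdot\mathbf J$ for a unit vector $\mathbf e_1$. Suppose that $F$ has a single quadratic minimum. Precisely, after subtracting a constant, suppose that for some $q>0$
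$$q(k-k_0)^2\le F(k)\le C_0q(k-k_0)^2\qquad(|k|\le j),$$
and that (22) holds.

Let the perturbation $\mathcal V$ be any real combination of symmetrized monomials of degree at most $n$ in $\mathbf J/j$, with coefficients of modulus at most $C_0qN$. Complete $\mathbf e_1$ to a right-handed orthonormal basis. The unperturbed classical orbit is
$$\mathbf x(\varphi)=k_0\mathbf e_1+R_0(\mathbf e_2\cos\varphi+\mathbf e_3\sin\varphi),\qquad R_0=\sqrt{j^2-k_0^2}.$$
Replacing $\mathbf J$ by $\mathbf x(\varphi)$ in $\mathcal V$ gives a trigonometric polynomial $v(\varphi)$ of degree at most $n$. Constants in this section depend only on $n$, $\eta$ and $C_0$.

**Theorem 7.1.** *Let $\mathcal D=(\max v-\min v)/q$. Every ground state of $F(J_1)+\mathcal V$ satisfies*
$$\frac1{4n}\ln(1+\mathcal D)-C\ \le\ \ln N-S\ \le\ \frac12\ln(1+\mathcal D)+C.$$

*Proof.* Since $\mathcal D\lesssim N$, we may assume that $N$ is large. We may also take $\min v=0$. Put $W=(1+\mathcal D)^{1/4}$.

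Using the $J_1$ basis, embed the state space in $\ell^2(j+\mathbb Z)$. Let $K$ be multiplication by $k-k_0$, and identify the unit shift with $e^{i\varphi}$. Extend the spin operators by zero. The matrix elements of $J_2\pm iJ_3$ differ from $R_0$ by $O(1+|k-k_0|)$, and those of $J_1$ differ from $k_0$ by the same order. Multiplying out, any polynomial $\mathcal P$ of degree at most $n$ with bounded coefficients satisfies
$$\big\|\big[\mathcal P(\mathbf J/j)-\mathcal P(\mathbf x(\varphi)/j)\big]\chi\big\|\lesssim N^{-1}\|(1+|K|)\chi\|. \tag{25}$$
In particular, $\|(\mathcal V-v)\chi\|\lesssim q\|(1+|K|)\chi\|$.

Let $v(\varphi_0)=0$. Bernstein's inequality $\|v''\|_\infty\le n^2\|v\|_\infty$ gives $v(\varphi)\lesssim q\mathcal D|e^{i\varphi}-e^{i\varphi_0}|^2$. Take the trial state $f_ke^{-ik\varphi_0}$, where $f$ is the bump of Appendix A on about $W$ sites around $k_0$. Its energy is at most $Cq(W^2+\mathcal D/W^2+W)\lesssim qW^2$. By (25), a ground state therefore satisfies
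$$\|K\psi\|^2+\langle\psi,v\psi\rangle/q\lesssim W^2. \tag{26}$$
Lemma 4.3 and observation (a) of Section 5 now give $S\ge\ln(N/W^2)-C$.

For the opposite bound we may assume $\mathcal D\ge1$. The Fejér-Riesz theorem factors a nonnegative trigonometric polynomial as
$$v(\varphi)=c_0\prod_{i=1}^{n'}|e^{i\varphi}-\zeta_i|^2,\qquad n'\le n,\quad 0<|\zeta_i|\le1.$$
Here $c_0\ge4^{-n}q\mathcal D$. Let $\varphi_i=\arg\zeta_i$, and add arbitrary angles if $n'<n$. Since $|e^{i\varphi}-e^{i\varphi_i}|\le2|e^{i\varphi}-\zeta_i|$ for $i\le n'$,
$$\prod_{i=1}^n|e^{i\varphi}-e^{i\varphi_i}|^2\lesssim\frac{v(\varphi)}{q\mathcal D}.$$
Put $k_i=\mathbf z\cdot\mathbf x(\varphi_i)$. Eqs. (25) and (26) give
$$\Big\|\prod_{i=1}^n\frac{J_z-k_i}{j}\,\psi\Big\|\lesssim\frac W{\sqrt{\mathcal D}}+\frac WN\lesssim\frac1W.$$
Hence $J_z$ lies within $LNW^{-1/n}$ of some $k_i$, except with probability $O(L^{-2})$. Observation (b) gives $S\le\ln(NW^{-1/n})+C$. ∎

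## 8 Discussion

We have determined the ground-state entanglement of the general two-mode condensate up to an absolute constant. No symmetry, spectral gap or small parameter was needed.

The result makes the robustness found in [5] precise and shows where it ends. Coherent ground states generically have entanglement $\frac12\ln N$. By Corollary 5.2 this is also the generic value for the unconstrained Hamiltonian, which is consistent with the stability seen in [5], whose particle distributions were plotted near the coherent limit.

The states with entanglement $\ln N$ behave differently. They keep this entanglement exactly as long as $D$ is bounded. As $D$ and $N$ grow, their particle distribution becomes disjoint from the unperturbed one in total variation. By Corollary 5.3, no Hamiltonian with two-body collisions reaches $\ln N-O(1)$ unless it is similarly close to a solvable one.

Several questions remain open. We have not computed the constant in Theorem 5.1, or the weight $p$ when two inequivalent wells are nearly degenerate. We do not claim that the exponent $1/27$ in (24) or the coefficient $1/(4n)$ in Theorem 7.1 is optimal. Time evolution and particle loss, which [5] also considers, are not treated here.

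## Appendix A: The Trial State

We prove Lemma 3.1. By (5) it suffices to find a unit vector $\chi$ with $\|(J_a-s_a)\chi\|\lesssim w_a$ for all $a$.

Choose a saturated permutation with $w_a\le w_b$. Reversing axes if necessary, we may assume that $(\mathbf e_a,\mathbf e_b,\mathbf e_c)$ is right-handed, $s_a\ge0$ and $s_c>0$. Every component of $\mathbf s$ has modulus at most $w_2^3$, and $j\ge14>8\sqrt3$. Hence $w_b\ge w_2>2$ and $s_c\ge2w_a$.

Work in the $J_a$ basis, and let $J_\pm=J_b\pm iJ_c$. Then
$$(J_\pm\chi)(k)=r_{k\mp1/2}\,\chi(k\mp1),\qquad r_\nu=\sqrt{(j+\tfrac12)^2-\nu^2}.$$
The interval $[s_a-w_a,s_a]\subset[-j,j]$ contains $L\asymp w_a$ eigenvalues. Let $f$ be proportional to $\sin^2(\pi m/(L+1))$ at the $m$-th of them, zero elsewhere, and normalized. Its first and second differences have norms $O(w_a^{-1})$ and $O(w_a^{-2})$.

For $\nu=k\pm\frac12$ with $k$ in the support of $f$, we have $r_\nu^2\ge j^2-k^2$ and $k^2\le s_a^2+w_a^2$. We may therefore define $y_\nu>0$ by
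$$y_\nu^2=r_\nu^2-s_b^2\ \ge\ s_c^2-w_a^2\ \ge\ \tfrac34s_c^2.$$
By (6),
$$|y_\nu-s_c|\lesssim\frac{s_aw_a+w_a^2+j}{s_c}\lesssim w_c,\qquad |y_{\nu+1}-y_\nu|\lesssim\frac{s_a+w_a}{s_c}\lesssim w_b,\qquad y_\nu\lesssim s_c.$$
Extend $y_\nu$ by constants outside this range. There it will only multiply zeros of $f$.

Choose phases with $r_\nu e^{i(\Phi_{\nu-1/2}-\Phi_{\nu+1/2})}=s_b+iy_\nu$ in the same range, and set $\chi(k)=f_ke^{i\Phi_k}$. Then
$$e^{-i\Phi_k}\big((J_b-s_b)\chi\big)(k)=\frac{s_b}2(f_{k-1}-2f_k+f_{k+1})+\frac i2\big(y_{k-1/2}f_{k-1}-y_{k+1/2}f_{k+1}\big),$$
$$e^{-i\Phi_k}\big((J_c-s_c)\chi\big)(k)=\frac{s_b}{2i}(f_{k-1}-f_{k+1})+\frac12\big(y_{k-1/2}f_{k-1}+y_{k+1/2}f_{k+1}\big)-s_cf_k.$$
Using (6) again,
$$\|(J_b-s_b)\chi\|\lesssim\frac{|s_b|}{w_a^2}+\frac{s_c}{w_a}+w_b\lesssim w_b,\qquad \|(J_c-s_c)\chi\|\lesssim\frac{|s_b|}{w_a}+\frac{s_c}{w_a^2}+w_c\lesssim w_c.$$
Finally, $\|(J_a-s_a)\chi\|\le w_a$ by the choice of support. ∎

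## Appendix B: Spreading at a Turning Point

We prove Lemma 4.3. Let $A=\mathbf e\cdot\mathbf J$ and $\alpha=|\mathbf z\times\mathbf e|$, which we may assume is positive. Put $Y=(\mathbf z\times\mathbf e)\cdot\mathbf J/\alpha$, and choose $X$ so that $(X,Y,A)$ is a right-handed triple of spin components.

We may assume that $B$ is nonempty and that $\xi=(|B|w^2/(r\alpha))^{1/4}\le1$. Set $\tau=\xi r/w$. Since $w^2/r\le\xi^4\le1$, we have $\tau\ge r^{3/4}w^{-1/2}\ge1$. We split $\chi$ according to whether $|Y|$ is smaller or larger than $\tau$.

**Small $|Y|$.** Let $\phi_k$ be the normalized eigenvector of $A$ with eigenvalue $k$, and put $R_k^2=j(j+1)-k^2$. Write $\phi_k(\nu)$ for its components in the $Y$ basis.

Apply (11) with $Y$ in place of $J_z$, so that $V=X$, to the vectors $\phi_k$ and $X\phi_k$. Since $X^2\phi_k=(R_k^2-Y^2)\phi_k$ and $(A-k)X\phi_k=iY\phi_k$, we obtain
$$(R_k^2-\nu^2)|\phi_k(\nu)|^2+|(X\phi_k)(\nu)|^2\le R_k.$$
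Hence $\sum_{|\nu|\le2\tau}|\phi_k(\nu)|^2\lesssim\tau/R_k$ when $4\tau\le R_k$. The same bound is trivial when $4\tau>R_k$.

Expand $\chi$ in the $\phi_k$ and use the Cauchy-Schwarz inequality with weights $1+(k-t)^2/w^2$. This gives
$$\|1_{|Y|\le2\tau}\,\chi\|^2\lesssim\tau\sum_k\frac{R_k^{-1}}{1+(k-t)^2/w^2}.$$
Put $d=j+1-|t|$. Since $R_k^2\ge j(j+1-|k|)$, the sum is at most
$$\frac2{\sqrt j}\sum_{m\ge1}\frac{m^{-1/2}}{1+(m-d)^2/w^2}\ \lesssim\ \frac{w}{\sqrt{j(d+w)}}\ \lesssim\ \frac wr.$$
Indeed, the terms with $m\ge(d+w)/4$ sum to $O(w/\sqrt{d+w})$. The others sum to $O(\sqrt w)$ if $d\le w$, and to $O(w^2d^{-3/2})$ if $d>w$. We conclude that
$$\|1_{|Y|\le2\tau}\,\chi\|^2\lesssim\xi. \tag{27}$$

**Large $|Y|$.** Fix a smooth $g$ with $0\le g\le1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $u\ge0$ put
$$F_u(y)=e^{-uy/\tau}g(y/\tau),\qquad \chi_u=F_u(Y)\chi.$$
Then $\|\chi_u\|\le e^{-u}$. Uniformly in $u$, we have $|F_u|\le1$, $|F_u'|\lesssim\tau^{-1}$ and $|F_u''|\lesssim\tau^{-2}$.

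The operators $A\pm iX$ are ladder operators for $Y$. With $\bar F_u(y)=\frac12[F_u(y-1)+F_u(y+1)]$, this gives
$$(A-t)F_u(Y)=\bar F_u(Y)(A-t)+t(\bar F_u-F_u)(Y)+\tfrac i2\big[F_u(Y-1)-F_u(Y+1)\big]X.$$
Also $\|X\chi\|^2\le j^2-t^2+j+2jw\le3r^2$. Using $r^2\ge jw$, we find
$$\|(A-t)\chi_u\|\lesssim w+\frac j{\tau^2}+\frac r\tau\lesssim\frac w{\xi^2}.$$
Now differentiate $\|\Pi_k\chi_u\|^2$ in $u$, integrate, and apply (11) with $V=\alpha Y$:
$$\|\Pi_kg(Y/\tau)\chi\|^2=\frac1\tau\int_0^\infty\langle\chi_u,\{\Pi_k,Y\}\chi_u\rangle\,du\lesssim\frac{w}{\xi^2\tau\alpha}=\frac{\xi}{|B|}.$$
The same bound holds for $g(-Y/\tau)\chi$. The remainder $\chi-g(Y/\tau)\chi-g(-Y/\tau)\chi$ is controlled by (27). Summing over $k\in B$ gives $P_\chi(B)\lesssim\xi$. ∎
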